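\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cT{{\mathcal T}}
\newcommand\cX{{\mathcal X}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\bT{{\mathbb T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{rprivate}{Theorem \ref{private}}
\newtheorem*{rasym}{Theorem \ref{asym}}
\newtheorem*{rsecond}{Theorem \ref{second}}
\newtheorem*{rtriangle}{Theorem \ref{tri}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}

\title{Traces of cliques in uniform hypergraphs}
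\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph contains the complete $q$-uniform hypergraph $K_k^q$ as a trace if there is a set $T$ of $k$ vertices such that every $q$-subset of $T$ is the intersection of $T$ with a hyperedge. In 2007 Mubayi and Zhao conjectured that for $r\ge k$ the largest size of an $n$-vertex $r$-uniform hypergraph without such a trace is asymptotically the Tur\'an number of the $(k-1)$-uniform expansion of $K_k^q$. We prove this conjecture by matching the hyperedges to subsets of small multiplicity, a method that comes from the study of Berge hypergraphs.

For complete graphs we also find the second order term: if $q=2$ and $r\ge k\ge 4$, then the maximum is $\left(\frac{n+r-k-1}{k-1}\right)^{k-1}+O(n^{k-3})$. In particular, the standard construction is not optimal if $r>k\ge 4$. For the triangle we obtain the exact value for all $r$ and $n$.
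\end{abstract}

\section{Introduction}

Tur\'an numbers of hypergraphs are rarely known, even asymptotically, and much of the progress concerns forbidden hypergraphs that are built from graphs. A \textit{Berge copy} of a graph $F$, as defined by Gerbner and Palmer \cite{gp}, is obtained by enlarging the edges of $F$ to distinct hyperedges. If the added vertices have to lie outside $V(F)$, we arrive at the older notion of a trace, also called an induced Berge copy.

\begin{defn}
The \textit{trace} of a hypergraph $\cH$ on a vertex set $T$ is the family $\{E\cap T:E\in\cH\}$. We say that $\cH$ \textit{contains $F$ as a trace} if its trace on some set of $|V(F)|$ vertices contains a copy of the hypergraph $F$. Otherwise $\cH$ is \textit{$\bT F$-free}. The largest number of hyperedges in a $\bT F$-free $r$-uniform hypergraph on $n$ vertices is denoted by $ex_r(n,\bT F)$.
\end{defn}

A set $T$ is \textit{shattered} by $\cH$ if the trace on $T$ consists of all subsets of $T$. Frankl and Pach \cite{fp} proved that a uniform hypergraph that shatters no $k$-set has at most $\binom{n}{k-1}$ hyperedges. For graphs $F$, F\"uredi and Luo \cite{fl} expressed the order of magnitude of $ex_r(n,\bT F)$ in terms of generalized Tur\'an numbers. Asymptotic results are known in few cases, see e.g.\ \cite{ls,mz}.

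Our subject is the complete $q$-uniform hypergraph $K_k^q$ on $k$ vertices. We write $K_k$ for $K_k^2$.

\begin{defn}
For $s\ge q$, the \textit{expansion} $H^s_{q,k}$ is the $s$-uniform hypergraph obtained by adding $s-q$ new vertices to each edge of $K_k^q$, with different edges receiving disjoint sets. Its ordinary Tur\'an number is denoted by $ex_s(n,H^s_{q,k})$.
\end{defn}

Mubayi \cite{m} determined $ex_s(n,H^s_{2,k})$ asymptotically for $s<k$, and Pikhurko \cite{p} showed that the complete balanced $(k-1)$-partite $s$-uniform hypergraph is extremal for large $n$. This also gives $ex_r(n,\bT K_k)$ for $r<k$ and large $n$. If $r\ge k$, the standard construction is to take a $(k-1)$-uniform hypergraph and add the same $r-k+1$ new vertices to all its hyperedges. Mubayi and Zhao conjectured that this is asymptotically optimal.

\begin{conjecture}[Mubayi, Zhao \cite{mz}]\label{conj}
If $2\le q<k\le r$, then
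$$ex_r(n,\bT K_k^q)=ex_{k-1}(n,H^{k-1}_{q,k})+o(n^{k-1}).$$
In particular, $ex_r(n,\bT K_k)=(1+o(1))\left(\frac{n}{k-1}\right)^{k-1}$.
\end{conjecture}

They proved it when $q\in\{k-2,k-1\}$ or $r\in\{k,k+1\}$, and they also showed that $ex_3(n,\bT K_3)=\lfloor (n-1)^2/4\rfloor$. As far as we know, the other cases have remained open, including that of the graph $K_k$ with $k\ge5$ and $r\ge k+2$.

We follow the approach that Gerbner, Nagy, Patk\'os and Vizer \cite{gnpv} used for $t$-wise Berge and $t$-heavy hypergraphs, building on \cite{gmp,gp}. They distinguish pairs of vertices by the number of hyperedges containing them, assign hyperedges to pairs by a matching argument in the incidence graph, and apply a Tur\'an type theorem to the resulting graph. We do this with $(k-1)$-sets in place of pairs. Hall's condition will follow from the absence of shattered $k$-sets, and we will show that almost all hyperedges can then be moved to subsets of multiplicity one.

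\begin{theorem}\label{private}
Let $r>s\ge1$ and let $\cH$ be an $r$-uniform hypergraph on $n$ vertices that shatters no $(s+1)$-set. Then all but $O(n^{s-1})$ hyperedges have an $s$-subset that lies in no other hyperedge.
\end{theorem}

Such subsets are a standard tool in extremal set theory, see Frankl and F\"uredi \cite{ff}. They were applied to traces in \cite{mz}, and for $r=s+1$ they appear in recent work on the Frankl--Pach problem, such as \cite{cxyz}. Our first application is the following.

\begin{theorem}\label{asym}
Conjecture \ref{conj} holds for all $2\le q<k\le r$.
\end{theorem}

For graphs we can say considerably more. The standard construction has at most $\left(\frac{n-r+k-1}{k-1}\right)^{k-1}$ hyperedges, a number that decreases with $r$. It turns out that the true second order term increases with $r$.

\begin{theorem}\label{second}
For any integers $r\ge k\ge4$ we have
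$$ex_r(n,\bT K_k)=\left(\frac{n+r-k-1}{k-1}\right)^{k-1}+O(n^{k-3}).$$
\end{theorem}

The triangle is different: here the standard construction is optimal.

\begin{theorem}\label{tri}
For any integers $n\ge r\ge3$ we have $ex_r(n,\bT K_3)=\lfloor (n-r+2)^2/4\rfloor$.
\end{theorem}

\bigskip

Section 2 contains the proofs of Theorems \ref{private} and \ref{asym}. Complete graphs are treated in Section 3, where we give the new construction, describe the nearly extremal hypergraphs and prove Theorem \ref{second}. Section 4 deals with the triangle.

\bigskip

We will use the following notation. A hypergraph is identified with its set of hyperedges. The \textit{multiplicity} $d(X)$ of a set $X$ is the number of hyperedges of $\cH$ containing it, and $X$ is \textit{private} if $d(X)=1$. Two distinct vertices are \textit{neighbors} if a hyperedge of $\cH$ contains both, and $N(v)$ is the set of neighbors of $v$. A \textit{transversal} of some disjoint sets consists of one vertex from each of them. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. In asymptotic statements $n$ tends to infinity and all other parameters are fixed.

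\section{General results}

We will repeatedly use Pajor's form of the Sauer--Shelah lemma.

\begin{lemma}[Pajor \cite{pajor}]\label{paj}
Every family $\cF$ of subsets of a finite set shatters at least $|\cF|$ sets.
\end{lemma}

It provides the matching that we start from. (The rank argument of Frankl and Pach \cite{fp} could also be used here.)

\begin{lemma}\label{hall}
If $\cH$ shatters no $(s+1)$-set, then there is an injective map $\varphi$ on $\cH$ such that $\varphi(E)\subseteq E$ and $|\varphi(E)|\le s$ for every $E\in\cH$.
\end{lemma}

\begin{proof}
Consider the bipartite graph that joins each hyperedge to its subsets of size at most $s$. Any $\cH'\subseteq\cH$ shatters at least $|\cH'|$ sets. Each of these has size at most $s$ and lies in a member of $\cH'$. Thus Hall's condition holds.
\end{proof}

Next we show that few $(s+1)$-sets carry even the top two levels of a shattered set.

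\begin{lemma}\label{top}
Let $\cH$ be as in Theorem \ref{private}. Let $\cT$ be the family of those $(s+1)$-sets $T$ for which $T$ and all its $s$-subsets belong to the trace of $\cH$ on $T$. Then $|\cT|=O(n^{s-1})$.
\end{lemma}

\begin{proof}
For each $T\in\cT$ fix $s+2$ hyperedges that give these intersections, and let $N_T$ be their union. If $U$ is a uniformly random set of vertices, then $N_T\cap U=T$ with probability at least $2^{-(s+2)r}$. Hence we can fix $U$ such that $\cT'=\{T\in\cT:N_T\cap U=T\}$ has size at least $2^{-(s+2)r}|\cT|$.

Let $\partial\cT'$ be the family of $s$-subsets of the members of $\cT'$. The family $\cT'\cup\partial\cT'$ is contained in the trace of $\cH$ on $U$, so it shatters no $(s+1)$-set. Every $s$-set that it shatters belongs to $\partial\cT'$. By Lemma \ref{paj},
$$|\cT'|+|\partial\cT'|\le|\partial\cT'|+\sum_{j=0}^{s-1}\binom nj,$$
and the statement follows.
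\end{proof}

\begin{rprivate}
Let $r>s\ge1$ and let $\cH$ be an $r$-uniform hypergraph on $n$ vertices that shatters no $(s+1)$-set. Then all but $O(n^{s-1})$ hyperedges have a private $s$-subset.
\end{rprivate}

\begin{proof}
Take $\varphi$ from Lemma \ref{hall}, and let $E$ be a hyperedge with no private $s$-subset. Call an $s$-subset of $E$ a \textit{candidate} if every hyperedge containing it also contains $\varphi(E)$. Any $s$-set between $\varphi(E)$ and $E$ is a candidate, so we can choose a candidate $X$ of smallest multiplicity. Another hyperedge $E'$ contains $X$, and since $\cH$ is uniform, there is a vertex $y\in E\setminus E'$. Let $T=X+y$, and note that $d(T)<d(X)$.

We claim that $T\in\cT$. We have $E\cap T=T$ and $E'\cap T=X$. Suppose that $T-x$ is not in the trace on $T$ for some $x\in X$. Then every hyperedge containing $T-x$ contains $T$, hence it contains $X$ and $\varphi(E)$. So $T-x$ is a candidate with $d(T-x)=d(T)<d(X)$, a contradiction.

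Finally, fix $T\in\cT$ and a hyperedge $E_0\supseteq T$. Every hyperedge $E$ that leads to $T$ satisfies $\varphi(E)\subseteq E_0$. As $\varphi$ is injective, there are at most $2^r$ such hyperedges. Lemma \ref{top} completes the proof.
\end{proof}

Let $2\le q<k\le r$ and $s=k-1$. A $\bT K_k^q$-free $r$-uniform hypergraph $\cH$ shatters no $(s+1)$-set. Choose one private $s$-subset in each hyperedge that has one. We call the $s$-uniform hypergraph $\cG$ of the chosen sets a \textit{skeleton} of $\cH$. For $X\in\cG$, let $E(X)$ be the only hyperedge containing $X$. The map $X\mapsto E(X)$ is injective, and
\begin{equation}\label{skel}
|\cG|=|\cH|-O(n^{s-1}).
\end{equation}

\begin{proposition}\label{few}
Let $h$ be the number of vertices of $H^s_{q,k}$. Then $\cG$ contains $O(n^{h-1})$ copies of $H^s_{q,k}$.
\end{proposition}

\begin{proof}
Every copy has an edge $X$ and a vertex $v\notin X$ with $v\in E(X)$. Otherwise the hyperedges $E(X)$ would give $K_k^q$ as a trace on the $k$ original vertices of the expansion. Once $X$ is chosen, there are fewer than $r$ possibilities for $v$, which gives the bound.
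\end{proof}

We also need the supersaturation theorem of Erd\H os and Simonovits \cite{es}: for any $s$-uniform hypergraph $H$ on $h$ vertices and any $\varepsilon>0$, an $n$-vertex $s$-uniform hypergraph with at least $ex_s(n,H)+\varepsilon n^s$ edges contains $\Omega(n^h)$ copies of $H$.

\begin{rasym}
If $2\le q<k\le r$, then $ex_r(n,\bT K_k^q)=ex_{k-1}(n,H^{k-1}_{q,k})+o(n^{k-1})$.
\end{rasym}

\begin{proof}
Let $s=k-1$, $H=H^s_{q,k}$ and $h=|V(H)|$. By Proposition \ref{few} and supersaturation, a skeleton has at most $ex_s(n,H)+o(n^s)$ edges. Together with (\ref{skel}) this proves the upper bound.

The lower bound is due to Mubayi and Zhao, and we include a short proof. Take an $H$-free $s$-uniform hypergraph on $n-(r-s)$ vertices with $ex_s(n,H)-O(n^{s-1})$ edges. If $q<s$, then as long as some $q$-set lies in at least one and at most $hn^{s-q-1}$ edges, delete these edges. Altogether we lose $O(n^{s-1})$ edges. Afterwards, any $q$-set that lies in an edge also lies in an edge avoiding $h$ prescribed other vertices. Hence there is no $k$-set all of whose $q$-subsets lie in edges, since it would extend greedily to a copy of $H$. If $q=s$, this conclusion holds without deleting anything.

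Now add the same $r-s$ new vertices to every edge. By the above, a $k$-set on which $K_k^q$ appears as a trace has to contain a new vertex. But then its $q$-subsets avoiding that vertex are not in the trace.
\end{proof}

\section{Complete graphs}

Throughout this section $r\ge k\ge4$, and we write
$$s=k-1,\qquad c=r-s\ge1.$$
With this notation the main term in Theorem \ref{second} is $\left(\frac{n+c-2}{s}\right)^s$. We begin with the lower bound.

\begin{con}\label{con1}
Partition the $n$ vertices into a $c$-set $R$, four vertices $a_1,b_1,a_2,b_2$, and sets $V_1,\dots,V_s$. For $i=1,2$ let
$$\cD_i=\{R+a_i\}\cup\{(R-y)\cup\{a_i,b_i\}:y\in R\}.$$
The hyperedges are the sets $R\cup X$, where $X$ is a transversal of $V_1,\dots,V_s$, and the sets $D\cup Z$, where $i\in\{1,2\}$, $D\in\cD_i$ and $Z$ is a transversal of the sets $V_j$ with $j\ne i$.
\end{con}

\begin{proposition}\label{lower}
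$ex_r(n,\bT K_k)\ge\left(\frac{n+c-2}{s}\right)^s-O(n^{s-2})$.
\end{proposition}

\begin{proof}
With $n_j=|V_j|$, the number of hyperedges in Construction \ref{con1} is
$$(n_1+c+1)(n_2+c+1)n_3\cdots n_s-(c+1)^2n_3\cdots n_s.$$
The $s$ factors of the first product add up to $n+c-2$. Making them as equal as possible gives the required size.

Suppose that $K_k$ appears as a trace on a $k$-set $T$. As $k\ge4$, every pair in $T$ is shattered. No hyperedge misses two vertices of $R$, every hyperedge containing $b_i$ contains $a_i$, and $a_i,b_i$ have no neighbors in $V_i$. Therefore $T$ has at most one, and so exactly one, vertex in each of the $k$ sets
$$R,\quad V_1\cup\{a_1,b_1\},\quad V_2\cup\{a_2,b_2\},\quad V_3,\ \dots,\ V_s.$$
Call these vertices $y,v_1,\dots,v_s$. Some hyperedge contains $v_1$ and $v_2$ but not $y$, so by symmetry we can assume $v_1\in\{a_1,b_1\}$ and $v_2\in V_2$. Then every hyperedge that contains $v_2$ and misses $y$ contains $v_1$. Thus $\{v_2,v_3\}$ is not in the trace on $T$, a contradiction.
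\end{proof}

In the rest of the section $\cH$ is a $\bT K_k$-free $r$-uniform hypergraph on $n$ vertices. For disjoint vertex sets $P$ and $Z$, we say that $Z$ is \textit{$P$-admissible} if every pair $e\subseteq P\cup Z$ lies in a hyperedge $E$ with $E\cap P=e\cap P$. The next lemma lets us ignore unwanted intersections with $Z$.

\begin{lemma}\label{select}
Let $P,U_1,\dots,U_m$ be disjoint sets with $|P|+m=k$ and $|U_j|\ge C>0$ for every $j$. Then the proportion of $P$-admissible transversals of $U_1,\dots,U_m$ is at most $k^3r/C$.
\end{lemma}

\begin{proof}
For every pair $e$ of vertices fix a hyperedge $E_e\supseteq e$ with $E_e\cap P=e\cap P$, and let $E_e=\emptyset$ if there is none. Choose $z_j\in U_j$ uniformly and independently, and let $Z=\{z_1,\dots,z_m\}$. If $e$ is one of the $\binom k2$ pairs in $P\cup Z$ and $z_j\notin e$, then $z_j$ is independent of $e$, so $z_j\in E_e$ has probability at most $r/C$. If $Z$ is $P$-admissible, then one of these at most $k^3$ events occurs, as otherwise $E_e\cap(P\cup Z)=e$ for every pair $e\subseteq P\cup Z$.
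\end{proof}

We will use two known results. The hypergraph removal lemma \cite{gow,nrs,rs} states that if an $n$-vertex $s$-uniform hypergraph contains $o(n^h)$ copies of a fixed $h$-vertex hypergraph, then all copies can be destroyed by deleting $o(n^s)$ edges. The other one is the stability of expanded cliques.

\begin{theorem}[Mubayi \cite{m}, Pikhurko \cite{p}]\label{stab}
Let $s\ge3$. An $H^s_{2,s+1}$-free $s$-uniform hypergraph with $n$ vertices and $(1-o(1))(n/s)^s$ edges differs in $o(n^s)$ edges from a complete balanced $s$-partite $s$-uniform hypergraph on the same vertex set.
\end{theorem}

Private subsets allow us to turn this approximate description into one with a bounded number of exceptional vertices.

\begin{theorem}\label{structure}
For every $K$ there is an $M$ such that the following holds for large $n$. If $|\cH|\ge(n/s)^s-Kn^{s-1}$, then the vertex set has a partition $Y,V_1,\dots,V_s$ such that $|Y|\le M$, $|V_i|\ge n/(2s)$ for every $i$, and every hyperedge has at most one vertex in each $V_i$.
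\end{theorem}

\begin{proof}
Let $\nu=n/s$ and $\gamma=1/(8s)$, and let $\cG$ be a skeleton of $\cH$. By (\ref{skel}) we have $|\cG|\ge\nu^s-O(n^{s-1})$. Proposition \ref{few}, the removal lemma and Theorem \ref{stab} give a balanced partition $A_1,\dots,A_s$ such that $\cG$ differs from the family of its transversals in $o(n^s)$ sets.

Call a vertex \textit{heavy} if it lies in at least $(\gamma\nu)^s/2$ hyperedges of $\cH$, and \textit{light} otherwise. As $|\cH|=O(n^s)$, there are $O(1)$ heavy vertices.

\begin{claim}\label{c1}
For every light vertex $u$ there is an $i$ with $|N(u)\cap A_i|<\gamma\nu$.
\end{claim}

\begin{proof}
Otherwise the sets $N(u)\cap A_i$ have at least $(\gamma\nu)^s$ transversals $X$. Only $o(n^s)$ of them are not in $\cG$, and fewer than $(\gamma\nu)^s/2$ of those in $\cG$ satisfy $u\in E(X)$. All the others are $\{u\}$-admissible, contradicting Lemma \ref{select}.
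\end{proof}

For a vertex $v$, let $L_i(v)$ be the family of transversals $Z$ of the sets $A_j$, $j\ne i$, with $Z+v\in\cG$. Let $V_i$ be the set of light vertices with $|L_i(v)|\ge\frac34\nu^{s-1}$. Such a vertex has at least $(\frac34-o(1))\nu$ neighbors in each $A_j$ with $j\ne i$, so the sets $V_i$ are disjoint by Claim \ref{c1}. Since $\cG$ misses only $o(n^s)$ transversals, $|A_i\setminus V_i|=o(n)$. Hence the set $Y$ of vertices outside $V_1\cup\dots\cup V_s$ has size $o(n)$.

\begin{claim}\label{c2}
No two vertices of $V_i$ are neighbors.
\end{claim}

\begin{proof}
Suppose that $u,v\in V_i$ are neighbors. There are at least $(\frac12-o(1))\nu^{s-1}$ sets $Z\in L_i(u)\cap L_i(v)$. For each of them $Z+u$ and $Z+v$ are private subsets of different hyperedges, so $v\notin E(Z+u)$ and $u\notin E(Z+v)$. Thus $Z$ is $\{u,v\}$-admissible, provided it also lies in a hyperedge avoiding $u$ and $v$.

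If there is no such hyperedge, then for every $x\in A_i$ either $Z+x\notin\cG$ or $E(Z+x)$ contains $u$ or $v$. As $u$ and $v$ are light, this happens for at most $(\gamma^s+o(1))\nu^{s-1}$ sets $Z$. So more than a quarter of the transversals of the sets $A_j\setminus\{u,v\}$, $j\ne i$, are $\{u,v\}$-admissible, contradicting Lemma \ref{select}.
\end{proof}

It remains to bound $|Y|$. Let $u\in Y$ be light. Only $o(n^{s-1})$ edges of $\cG$ contain $u$ and another vertex outside $\bigcup_j(A_j\cap V_j)$. By Claim \ref{c2}, every other edge of $\cG$ containing $u$ has the form $Z+u$ with $Z\in L_j(u)$ for some $j$. Take $i$ as in Claim \ref{c1}. Then $|L_j(u)|\le(\gamma+o(1))\nu^{s-1}$ for $j\ne i$, while $|L_i(u)|<\frac34\nu^{s-1}$ because $u\notin V_i$. Therefore $u$ lies in at most $\frac78\nu^{s-1}$ edges of $\cG$.

The heavy vertices lie in $O(n^{s-1})$ edges of $\cG$, and the edges avoiding $Y$ are transversals of $V_1,\dots,V_s$. Using $|Y|=o(n)$ we obtain
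\begin{align*}
|\cG|&\le\left(\frac{n-|Y|}{s}\right)^s+\frac78|Y|\nu^{s-1}+O(n^{s-1})\\
&=\nu^s-\left(\frac18-o(1)\right)|Y|\nu^{s-1}+O(n^{s-1}).
\end{align*}
Comparing this with the lower bound on $|\cG|$ gives $|Y|=O(1)$.
\end{proof}

The second order term comes from hyperedges that meet only $s-1$ of the parts. They will be counted with the following lemma.

\begin{lemma}\label{laminar}
Let $R$ be a $c$-set and $\cL$ a finite family of $(c+1)$-sets such that $\cL\cup\{R\}$ shatters no pair. Let $S$ be the set of elements outside $R$ that lie in some member of $\cL$, and let $D$ be the set of elements of $R$ that are missed by some member of $\cL$. Then
$$|\cL|\le|S|+\max\{|D|-1,0\}.$$
\end{lemma}

\begin{proof}
For $L\in\cL$, the symmetric difference $L\triangle R$ is a subset of $S\cup D$ of odd size. For $v\in S\cup D$ let $\cL_v=\{L\in\cL:v\in L\triangle R\}$. Any two families $\cL_v,\cL_w$ are disjoint or nested, as otherwise $R$ and three members of $\cL$ would shatter $\{v,w\}$. For each $L\in\cL$ choose $f(L)\in L\triangle R$ with $\cL_{f(L)}$ smallest. Then
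\begin{equation}\label{chain}
L\triangle R=\{w\in S\cup D:\cL_w\supseteq\cL_{f(L)}\},
\end{equation}
so $f$ is injective and $|\cL|\le|S|+|D|$.

Assume that $D\neq\emptyset$ and $f$ maps onto $S\cup D$. Then (\ref{chain}) shows that the families $\cL_v$ are distinct. Take $L\in\cL$ with $R\not\subseteq L$. The set $L\triangle R$ has at least three elements, and we list them so that $\cL_{v_1}\supsetneq\cL_{v_2}\supsetneq\cdots$. By (\ref{chain}), the member $L'$ with $f(L')=v_2$ satisfies $L'\triangle R=\{v_1,v_2\}$. This set has even size, a contradiction.
\end{proof}

\begin{rsecond}
For any integers $r\ge k\ge4$ we have
$$ex_r(n,\bT K_k)=\left(\frac{n+r-k-1}{k-1}\right)^{k-1}+O(n^{k-3}).$$
\end{rsecond}

\begin{proof}
The lower bound is Proposition \ref{lower}. For the upper bound let $n$ be large and let $\cH$ be extremal. Then Theorem \ref{structure} applies and gives $M$ and $Y,V_1,\dots,V_s$. Note that $|Y|\ge c$, since a hyperedge has at most $s$ vertices outside $Y$.

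Divide each $V_i$ into at most $2^M$ \textit{classes}, putting two vertices in the same class if they have the same neighbors in $Y$. Let $C=2^{M+1}Mk^3r$, and let $B$ be the union of $Y$ and all classes of size less than $C$. Then $|B|=O(1)$. Let $U_i=V_i\setminus B$ and $n_i=|U_i|$. We have $n_i=\Omega(n)$, and we can assume that $n_1$ is the smallest of these numbers. Let $\cX$ be the family of transversals of $U_1,\dots,U_s$, and $\cZ_i$ the family of transversals of the sets $U_j$ with $j\ne i$. The vertex of $X\in\cX$ in $U_i$ is denoted by $x_i$.

For $Z\in\cZ_i$ let
$$\cL(Z)=\{E\cap B:Z\subseteq E\in\cH\}.$$
Its members have size $c$ or $c+1$, and those of size $c+1$ correspond to the hyperedges with $E\setminus B=Z$. Call $Z$ \textit{typical} if it is shattered by the family $\{Z'\in\cZ_i:\cL(Z')=\cL(Z)\}$. The non-typical sets with given $i$ and given $\cL(Z)$ form a family that shatters no $(s-1)$-set, since such a set would be one of its members. There are $O(1)$ such families, so by Lemma \ref{paj} only $O(n^{s-2})$ sets are not typical. As hyperedges meet each $U_j$ at most once, a typical $Z\in\cZ_i$ has the following property.

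\begin{itemize}
\item[$(*)$] For any $Q\subseteq Z$ and $L\in\cL(Z)$ there is a hyperedge $E$ with $E\cap Z=Q$ and $E\cap B=L$. If $|L|=c+1$, then $E$ can be chosen disjoint from $U_i$.
\end{itemize}

Indeed, take $Z'\in\cZ_i$ with $Z'\cap Z=Q$ and $\cL(Z')=\cL(Z)$, and a hyperedge $E\supseteq Z'$ with $E\cap B=L$. In particular, $\cL(Z)$ shatters no pair if $Z$ is typical, since the union of this pair and $Z$ would be a $k$-set shattered by $\cH$.

Let $\ell(Z)$ be the number of $(c+1)$-sets in $\cL(Z)$ if $Z$ is typical, and let $\ell(Z)=0$ otherwise. Define the weight of $X\in\cX$ by
$$w(X)=d(X)+\sum_{i=1}^s\frac{\ell(X-x_i)}{n_i}.$$
Note that $w(X)=d(X)+O(1/n)$. Only $O(n^{s-2})$ hyperedges have at most $s-2$ vertices outside $B$, therefore
\begin{equation}\label{total}
|\cH|=\sum_{X\in\cX}w(X)+O(n^{s-2}).
\end{equation}

Let $R(X)$ be the set of common neighbors in $Y$ of the vertices of $X$. Any hyperedge containing $X$ is the union of $X$ and a $c$-subset of $R(X)$.

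\begin{claim}\label{c3}
The total weight of the sets $X\in\cX$ with $|R(X)|>c$ is at most their number.
\end{claim}

\begin{proof}
Choose one class in each $U_i$. The set $R(X)$ is the same for all transversals $X$ of these classes. Assume that it has more than $c$ elements. If $d(X)\ge1$, then a hyperedge containing $X$ misses some $y\in R(X)$, and so $X$ is $\{y\}$-admissible. By Lemma \ref{select}, the proportion of transversals with $d(X)\ge1$ is at most $Mk^3r/C=2^{-M-1}$. Since $d(X)\le2^M$, the average of $d(X)$ is at most $1/2$, and the average of $w(X)$ is at most $1$.
\end{proof}

For every $x\notin B$ and every neighbor $y\in Y$ of $x$, fix a hyperedge $E_{xy}$ containing both. Call $X\in\cX$ \textit{clean} if $E_{xy}\cap X=\{x\}$ for all $x\in X$ and $y\in R(X)$. The hyperedges fixed for a given $x$ cover $O(1)$ vertices, so only $O(n^{s-1})$ members of $\cX$ are not clean.

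\begin{claim}\label{c4}
If $X$ is clean, $|R(X)|=c$ and $d(X)=1$, then $\sum_{i=1}^s\ell(X-x_i)\le|B|+c-2$.
\end{claim}

\begin{proof}
Let $R=R(X)$, and let $I$ be the set of indices $i$ for which $X-x_i$ is typical. Since $X\cup R$ is a hyperedge, $R\in\cL(X-x_i)$. For $i\in I$ we apply Lemma \ref{laminar} to $R$ and the $(c+1)$-sets in $\cL(X-x_i)$. Denoting the two sets in the lemma by $S_i\subseteq B\setminus R$ and $D_i\subseteq R$, we have
$$\ell(X-x_i)\le|S_i|+\max\{|D_i|-1,0\}.$$

Observe that $S_i\subseteq Y\cup V_i$. A common element of $S_i$ and $S_j$ with $i\neq j$ would thus be in $Y$, and it would be a neighbor of every vertex of $(X-x_i)\cup(X-x_j)=X$. Then it would belong to $R$, which is impossible. Hence $\sum_{i\in I}|S_i|\le|B|-c$.

Next we show that each $y\in R$ lies in at most two of the sets $D_i$. Otherwise, for any pair $\{x_j,x_l\}$ there is an $i\in I\setminus\{j,l\}$ with $y\in D_i$. Applying $(*)$ to $X-x_i$ and a $(c+1)$-set that misses $y$, we find a hyperedge that intersects $X+y$ exactly in $\{x_j,x_l\}$. As $X$ is clean, $E_{xy}$ intersects $X+y$ exactly in $\{x,y\}$ for every $x\in X$. So $K_k$ appears as a trace on $X+y$, a contradiction.

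It follows that $\sum_{i\in I}|D_i|\le2c$. If at least two of the sets $D_i$ are non-empty, then $\sum_{i\in I}\max\{|D_i|-1,0\}\le2c-2$. Otherwise this sum is at most $c-1\le2c-2$. Adding the two estimates proves the claim.
\end{proof}

Consider now the sets $X$ with $|R(X)|\le c$. They have $d(X)\le1$. If $d(X)=0$, then $w(X)\le1$. If $d(X)=1$ and $X$ is clean, then $w(X)\le1+(|B|+c-2)/n_1$ by Claim \ref{c4}. The remaining $O(n^{s-1})$ sets have weight $1+O(1/n)$. Since $|B|+c-2\ge0$, these bounds together with Claim \ref{c3} and (\ref{total}) give
$$|\cH|\le(n_1+|B|+c-2)\,n_2\cdots n_s+O(n^{s-2}).$$
The $s$ factors add up to $n+c-2$, so their product is at most $\left(\frac{n+c-2}{s}\right)^s$.
\end{proof}

\section{The triangle}

The proof of Proposition \ref{lower} used that every pair in a trace of $K_k$ is shattered, and this fails for $k=3$. In this case every hyperedge has a private pair, and the usual degree counting proof of Mantel's theorem can be adapted to the skeleton.

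\begin{rtriangle}
For any integers $n\ge r\ge3$ we have $ex_r(n,\bT K_3)=\lfloor (n-r+2)^2/4\rfloor$.
\end{rtriangle}

\begin{proof}
Let $m=n-r+2$. For the lower bound, add the same $r-2$ vertices to every edge of a balanced complete bipartite graph on $m$ vertices. The upper bound is clear if $m=2$. It also holds if $m=3$, as any three $r$-subsets of an $(r+1)$-set contain a triangle as a trace. So let $m\ge4$, and let $\cH$ be a non-empty $\bT K_3$-free hypergraph.

Take a hyperedge $E$ and a pair $\{x,z\}\subseteq E$ of smallest multiplicity. Suppose that another hyperedge $E'$ contains this pair, and let $y\in E\setminus E'$. Then all three pairs in $\{x,y,z\}$ have larger multiplicity than $\{x,y,z\}$, so they all belong to the trace on this set, a contradiction. Thus every hyperedge has a private pair, and a skeleton $G$ of $\cH$ is a graph with $|\cH|$ edges.

Two vertices $u,v$ of a hyperedge $E$ cannot be joined in $G$ to the same vertex $w$. Indeed, $uw$ and $vw$ would be private pairs of different hyperedges, so no hyperedge would contain $\{u,v,w\}$, and we would have a triangle as a trace on this set. Moreover, $E$ contains only one edge of $G$, so its other $r-2$ vertices are not joined in $G$ to any vertex of $E$. Therefore
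$$\sum_{v\in E}\deg_G(v)\le m\quad\text{for every }E\in\cH.$$

Let $a$ be the sum of the $r-2$ smallest degrees in $G$. Then $a\le m$, and $\deg_G(x)+\deg_G(z)\le m-a$ for every edge $xz$ of $G$. Delete $r-2$ vertices of smallest degree. We obtain a graph $G'$ with $m$ vertices and $e\ge|\cH|-a$ edges. By the Cauchy--Schwarz inequality,
$$\frac{4e^2}{m}\le\sum_v\deg_{G'}(v)^2=\sum_{xz\in E(G')}\bigl(\deg_{G'}(x)+\deg_{G'}(z)\bigr)\le e(m-a).$$
Hence $|\cH|\le m(m-a)/4+a\le m^2/4$, where the last step uses $m\ge4$.
\end{proof}

\end{document}
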